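\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[prop]{Example}

\def\bP{{\mathbb P}}
\def\bZ{{\mathbb Z}}
\def\bG{{\mathbf G}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cZ{{\mathcal Z}}
\def\fA{{\mathfrak A}}
\def\fD{{\mathfrak D}}
\def\fF{{\mathfrak F}}
\def\fK{{\mathfrak K}}
\def\fS{{\mathfrak S}}
\def\rH{{\mathrm H}}
\def\Aut{\mathrm{Aut}}
\def\Bir{\mathrm{Bir}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PGL{\mathrm{PGL}}
\def\Ind{\mathrm{Ind}}
\def\dra{\dashrightarrow}

\begin{document}

\title[Transitive actions on $\bP^3$]{Equivariant birational geometry of transitive actions on $\bP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

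\begin{abstract}
We classify transitive linear actions on $\bP^3$ up to equivariant birationality, for all but finitely many finite groups. We do the same for projectively linear actions, outside one explicit class of subgroups of $\Aut(\bP^1\times\bP^1)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Two embeddings of a finite group $G$ into $\PGL_{n+1}$ may become conjugate in the Cremona group, and it is an old problem to decide when this happens. For linear actions of abelian groups the answer is given by the determinant of Reichstein--Youssin \cite{RY}. In the plane, the problem was left open in \cite{DI} and solved in \cite{CTZ1}.

We consider dimension three, over an algebraically closed field $k$ of characteristic zero. An \emph{action} on $\bP^3=\bP(V)$ is an embedding $G\hookrightarrow\PGL(V)$. We write $\tilde G$ for the full preimage of $G$ in $\GL(V)$, and call $\bP(V^\vee)$ the \emph{dual} action. An action is
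\begin{itemize}
\item \emph{linear}, if it lifts to a homomorphism $G\to\GL(V)$;
\item \emph{transitive}, if $V$ is irreducible;
\item \emph{imprimitive}, if it is transitive and preserves a pair of skew lines or a tetrahedron.
\end{itemize}
The remaining transitive actions are \emph{primitive}, and there are finitely many of them.

The birational classification of actions on $\bP^3$ is stated as an open problem by Tschinkel--Yang--Zhang \cite{TYZ}. Building on \cite{KT}, they use Burnside groups to exhibit examples of non-birational actions. Rigidity techniques apply to primitive actions \cite{CS} and to imprimitive actions without an invariant pair of lines \cite{CDK}, \cite{CSar}. When there is such a pair, $\bP^3$ is birational to a conic bundle, and we know of no earlier classification.

For transitive linear actions of large groups, the answer is as follows. We write $\fD_a$ for the dihedral group of order $2a$.

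\begin{theo}
\label{thm:linear}
There is a constant $N$ such that the following holds for every finite group $G$ of order greater than $N$.
\begin{enumerate}
\item If $G\simeq\fD_a\times\fD_b$, with $a,b\ge3$ odd, then all transitive linear actions of $G$ on $\bP^3$ are equivariantly birational.
\item Otherwise, a transitive linear action of $G$ on $\bP^3$ is equivariantly birational to another linear action if and only if the two are isomorphic or dual.
\end{enumerate}
\end{theo}

Nonlinear actions admit one more operation. Suppose that $G$ interchanges the summands of $V=U_1\oplus U_2$, with $\dim U_i=2$. Let $H$ be the subgroup preserving both, and $C$ the kernel of the action on the quadric
$$
S:=\bP(U_1)\times\bP(U_2).
$$
The preimage $\tilde C$ of $C$ consists of pairs of scalars $(\lambda,\mu)$. Let $\psi$ be a character of $\tilde H$ such that, for some integer $\ell$,
\begin{equation}
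\label{eqn:twist}
\psi(\lambda,\mu)=(\lambda\mu)^\ell\quad\text{on }\tilde C,\qquad\text{and put}\quad V_\psi:=\Ind_{\tilde H}^{\tilde G}(U_1\otimes\psi).
\end{equation}
We call the action on $\bP(V_\psi)$, and its dual, a \emph{twist} of $\bP(V)$ along the pair of lines. Multiplying $\psi$ by a power of $\det V$, one may take $\ell\in\{0,1\}$.

A transitive action has \emph{Klein type} if it permutes the vertices of a tetrahedron through the transitive Klein group $\fK_4\subset\fS_4$. It then preserves each of the three pairs of opposite edges. We call $G$ \emph{exceptional} if it has an action of Klein type with $C=1$ for one of these pairs. Such groups are metabelian subgroups of $\Aut(\bP^1\times\bP^1)$.

\begin{theo}
\label{thm:main}
There is a constant $N$ such that the following holds for every nonexceptional finite group $G$ of order greater than $N$. A transitive action of $G$ on $\bP^3$ is equivariantly birational to a second action on $\bP^3$ if and only if the second is obtained from the first by a sequence of isomorphisms, dualities, and twists. In that case the second action is also transitive.
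\end{theo}

The exceptional groups of order not divisible by $8$ are those of Theorem~\ref{thm:linear}(1), and Proposition~\ref{prop:dihedral} classifies all their transitive actions. We do not treat exceptional groups of order divisible by $8$, and we do not compute $N$. Some bound is needed in Theorem~\ref{thm:main}: the two primitive actions of $\fA_6$ are self-dual and birational to each other \cite[Section 8]{TYZ}.

The proof shows that every Sarkisov link over a point is equivariant for a torus. This reduces the problem to surfaces over function fields, which can be analyzed explicitly. The use of boundedness of Fano varieties to control finite groups goes back to \cite{PS}, and the comparison of large finite groups with tori appears in \cite{Mor} and \cite{CDK}. The case without an invariant pair of lines is essentially contained in \cite{CDK}, \cite{CSar}. Several of our facts about quadrics can also be found in \cite{Yas} and \cite{CTZ2}.

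The paper is organized as follows. Section~\ref{sect:gen} collects tools and facts about surfaces. In Section~\ref{sect:pairs} we show that twists are birational. Section~\ref{sect:chains} contains the reduction to surfaces. We prove Theorem~\ref{thm:main} in Sections~\ref{sect:nonklein} and~\ref{sect:klein}, and Theorem~\ref{thm:linear} in Section~\ref{sect:linear}.

\section{Generalities}
\label{sect:gen}

All maps are equivariant in the strict sense: we do not allow automorphisms of $G$. A group is \emph{large} if its order exceeds a suitable absolute constant. For an abelian group $Q$, we write $Q^m$ for the subgroup of $m$-th powers. We write $\mu_n$ for a cyclic group of order $n$, and $\fF_5=\mu_5\rtimes\mu_4$ for the Frobenius group of order $20$. Results cited over $\mathbb C$ hold over $k$ by the Lefschetz principle.

We use the following standard tools.
\begin{itemize}
\item[\textbf{(FP)}] If $X\dra X'$ is a rational map of smooth projective varieties and an abelian group has a fixed point on $X$, then it has one on $X'$ \cite[Appendix]{RY0}.
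\item[\textbf{(H90)}] If the kernel of an action on $X$ acts trivially on a linearized vector bundle, and the quotient by this kernel is finite, then the bundle is generically spanned by invariant rational sections.
\item[\textbf{(Am)}] The class $\alpha\in\rH^2(G,k^\times)$ of $\tilde G$ is killed by $4$, and the \emph{Amitsur group} $\langle\alpha\rangle$ is a birational invariant \cite[Section 6]{BCDP}.
\item[\textbf{(SP)}] A birational map of $G$-Mori fiber spaces of dimension at most three is a composition of Sarkisov links through terminal varieties \cite{Cor}, \cite{HM}, \cite{Pro}. For surfaces this holds over any field $L$ of characteristic zero, on which $G$ is allowed to act \cite{Isk}, \cite[Section 2]{ESS}.
\end{itemize}

\subsection{Surfaces}

The \emph{length} of an orbit on a surface over $L$ is its number of geometric points. A del Pezzo surface is \emph{minimal} if its invariant Picard rank is one. A surface is \emph{solid} if it is not birational to a conic bundle. A link from a minimal del Pezzo surface $\Sigma$ starts with the blowup of an orbit of length $d<K_\Sigma^2$ in general position.

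\begin{lemm}
\label{lemm:invol}
If $K_\Sigma^2-d\le2$, or if $\Sigma$ is a quadric and $d=4$, then the target of the link is isomorphic to $\Sigma$.
\end{lemm}

\begin{proof}
The blowup has a canonical involution that interchanges its two extremal rays. In degrees $1$ and $2$ it is the Bertini or Geiser involution. In the last case the blowup has five pairs of conic bundles, and we take the unique involution in $(\bZ/2)^4$ that switches exactly the two pairs containing the rulings (cf.\ \cite{Yas}). Being canonical, these involutions are defined over $L$ and commute with $G$.
\end{proof}

\begin{lemm}
\label{lemm:conic}
Let $\Sigma\to B$ be a Mori conic bundle with $n$ singular geometric fibers. Suppose that a normal cyclic subgroup $C$ acts trivially on $L(B)$ and nontrivially on $\Sigma$. Suppose that its two fixed sections are defined over $L$ and interchanged by $G$.
\begin{enumerate}
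\item If $n\ge3$, then every Mori fiber space birational to $\Sigma$ is a model of the same conic bundle.
\item Let $B=\bP^1_L$, and let $u$ be a fiber coordinate with zero and pole on the two sections. Every Mori model of the conic bundle is obtained by a substitution $u\mapsto uf$, with $f\in L(B)$ and $g(f)\in L^\times f^{\pm1}$ for $g\in G$. The sign records whether $g$ preserves each section.
\end{enumerate}
\end{lemm}

\begin{proof}
The fixed locus of $C$ is smooth. Hence the sections are disjoint, and they meet different components of each singular fiber, since a component with three fixed points is fixed pointwise. So both have self-intersection $-n/2$. Elementary transformations preserve $n$, and any other link requires $\Sigma$ to be del Pezzo. This gives (1).

The center of an elementary transformation has at most one point in each fiber, so it lies on the two sections. Its two parts project to divisors $D_0,D_\infty$ on $B$ that are interchanged by $G$. The transformation is $u\mapsto uf$, with $\mathrm{div}(f)=D_\infty-D_0$.
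\end{proof}

\subsection{Quadrics}

An action on a quadric is \emph{toric} if it preserves a quadrangle of lines. Each element then has a \emph{linear part} in $\fD_4\subset\GL_2(\bZ)$. We call it a \emph{translation} if the linear part is trivial, and a \emph{rotation} if the linear part has order four.

Over $k$, a rotation $g$ interchanges the rulings and has two fixed points, and $g^2$ is an involution with four fixed points. The only translation $t\ne1$ with $gtg^{-1}=t^{\pm1}$ is
$$
z:(u,v)\mapsto(-u,-v).
$$
In the presence of a rotation, the translations form a $\bZ[i]$-module, so their number is not $3$, and orbits on the quadrangle have length divisible by $4$.

\begin{lemm}
\label{lemm:super}
A toric quadric over $L$, with a rotation and with at least $8$ translations acting trivially on $L$, admits no links.
\end{lemm}

\begin{proof}
The only orbit of length less than $8$ is the set of vertices, which is not in general position.
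\end{proof}

A minimal quadric over $k$ with an orbit of length at most $2$ is not solid. In the opposite case we have:

\begin{lemm}
\label{lemm:quad}
Let $\Gamma$ act faithfully on a minimal quadric $S$ over $k$, without orbits of length at most $2$. Let $\Gamma^0$ be the subgroup preserving the rulings.
\begin{enumerate}
\item Either the projections of $\Gamma^0$ to $\PGL_2$ are $\fA_4$, $\fS_4$ or $\fA_5$ (the \emph{polyhedral} case), or the action is toric with a rotation. In the toric case, the group generated by the squares of elements of $\Gamma\setminus\Gamma^0$ contains a nontrivial translation.
\item A Mori fiber space birational to $S$ is isomorphic to $S$, or else it is a quintic del Pezzo surface and $\Gamma\simeq\fF_5$.
\item Let $F\ne1$ be a normal cyclic subgroup on which $\Gamma$ acts by $\pm1$. Then $|F|=2$. Either $S/F\simeq\bP^2$, or $F=\langle z\rangle$ for a toric structure with a rotation.
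\end{enumerate}
\end{lemm}

\begin{proof}
(1) If the projections are cyclic or dihedral, the action is toric. (When they are Klein groups, $\Gamma$ is a $2$-group and fixes one of nine quadrangles.) Any invariant quadrangle admits a rotation $g$, since otherwise a pair of opposite vertices is invariant.

For a translation $t$, the translation $(tg)^2g^{-2}=t\cdot gtg^{-1}$ is trivial only if $t\in\langle z\rangle$. So assume that all translations lie in $\langle z\rangle$. The fixed locus of $g$ is not invariant, so some $s\in\Gamma$ does not normalize $\langle g\rangle$. Its linear part is a reflection, and we may take $s\in\Gamma^0$. Then $s^2$ is a translation that is trivial on one factor, so $s^2=1$. Thus $sgs=zg^{-1}$ and $(sg)^2=z$.

(2) By Lemma~\ref{lemm:invol}, we need only consider orbits of length $3$ or $5$. Orbits of polyhedral groups on $\bP^1$ have even length. In the toric case, an odd length is a multiple of the number of translations, which is not $1$ or $3$. So there are five translations, and $\Gamma\simeq\fF_5$. This group has a unique action on a quadric, and the claim for it is \cite[Theorem 1.1]{Wol}.

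(3) If $F\cap\Gamma^0=1$, then $F$ is generated by an involution interchanging the factors, and $S/F\simeq\bP^2$. Otherwise the fixed points of $F\cap\Gamma^0$ are the vertices of an invariant quadrangle. There is a rotation, so $F\cap\Gamma^0=\langle z\rangle$. The linear part of any further element of $F$ would be a reflection, contradicting normality.
\end{proof}

\section{Pairs of skew lines}
\label{sect:pairs}

Let $G$ interchange $U_1$ and $U_2$, and let $\epsilon:G\to\{\pm1\}$ be the character with kernel $H$. The projection $\bP(V)\dra S$ is a conic bundle. It is the quotient by the torus $T_0$ that scales $U_1$, and $C=G\cap T_0$. The group $G$ acts on $T_0$ through $\epsilon$. If $C\ne1$, it fixes two sections, which $G$ interchanges; in particular there is no invariant section.

\begin{prop}
\label{prop:twist}
\begin{enumerate}
\item Every twist is birational to $\bP(V)$ over $S$.
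\item Every equivariant birational automorphism of $S$ lifts to $\bP(V)$.
\item If two actions with pairs of lines have birational conic bundles and isomorphic quadrics, then the second is isomorphic to a twist of the first.
\end{enumerate}
\end{prop}

\begin{proof}
An $\tilde H$-equivariant rational map from $V$ to a representation $U$ of $\tilde H$ induces a $\tilde G$-equivariant map $V\dra\Ind(U)$.

(1) Let $\psi$ be a character of $\tilde H$ equal to $\lambda^\ell\mu^{\ell'}$ on $\tilde C$. By (H90), there is a rational function $\Phi$ on $U_1\oplus U_2$, of bidegree $(\ell,\ell')$, that transforms by $\psi$. The map $(p,q)\mapsto\Phi(p,q)p$ induces
$$
V\dra V_\psi,\qquad(p,q)\mapsto(\Phi p,\Phi'q),
$$
where $\Phi'$ has bidegree $(\ell',\ell)$. On the fibers over $S$ it has the form $t\mapsto ct^{\ell+1-\ell'}$. It is therefore birational when $\ell'=\ell$. It is also birational for $\psi=(\det U_1)^{-1}$, where $(\ell,\ell')=(-2,0)$ and $V_\psi=V^\vee$.

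(2) Let $\phi_1:S\dra\bP(U_1)$ be the first component of the automorphism. The group $\tilde C$ acts trivially on $\cO(1,0)\otimes\phi_1^*\cO(-1)$. An invariant rational section is an $\tilde H$-equivariant map $V\dra U_1$ of bidegree $(1,0)$, and it induces the required lift.

(3) By (2), we may assume that the birational map induces an isomorphism of quadrics. If $C=1$, then by (Am), after dualizing the second action if necessary, both come from representations of the same $\tilde G$. Then $U_1'\simeq U_1\otimes\psi$ for a character $\psi$ of $H$, and \eqref{eqn:twist} holds with $\ell=0$.

If $C\ne1$, the map respects the pairs of fixed sections. After dualizing if necessary, it is $t\mapsto ft$, with $f\in k(S)$. The two actions differ by elements of $T_0$, so $g(f)\in k^\times f^{\epsilon(g)}$. Write $f=\Phi/\Phi'$ with coprime forms. Then $\tilde H$ multiplies $\Phi$ by a character $\psi$, and the other elements of $\tilde G$ interchange $\Phi$ and $\Phi'$ up to scalars. So the bidegree is $(\ell,\ell)$, and up to an element of $T_0$ our map is the one in (1).
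\end{proof}

Suppose that the action is transitive. Then $H$ has no fixed point on either line. An orbit of length at most $2$ on $S$ thus gives two points on each line, and $G$ permutes these four points through $\fK_4$. So an imprimitive action falls under one of the following:
\begin{itemize}
\item[(I)] there is no invariant pair of lines, and $G$ permutes the vertices of a tetrahedron through $\fA_4$ or $\fS_4$;
\item[(II)] there is an invariant pair of lines, and $S$ has no orbit of length at most $2$;
\item[(III)] the action has Klein type.
\end{itemize}
In case (I), the standard Cremona involution takes the action to its dual. Together with Proposition~\ref{prop:twist}, this proves the ``if'' part of Theorem~\ref{thm:main}.

An intransitive action also gives a conic bundle, over $\bP^2$ or over a nonminimal quadric. This conic bundle has an invariant section.

\section{Chains of fibrations}
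\label{sect:chains}

Let $X$ be a rational threefold with a faithful $G$-action, considered up to birational equivalence. Let $\cZ$ be the centralizer of $G$ in $\Bir(X)$.

A \emph{fibration} is an equivariant dominant map $X\dra B$ to a curve or a surface, with irreducible rational general fiber. We identify it with the subfield $k(B)$ and often denote it by $B$. Two fibrations are \emph{nested} if one factors through the other. A \emph{torus} is a subgroup of $\Bir(X)$, normalized by $G$, that is an algebraic torus acting regularly on some $G$-model of $X$.

\subsection{Tori attached to links}

\begin{prop}
\label{prop:chain}
There is an absolute constant $m\ge1$ with the following property. Let $Q\subset G$ be a normal abelian subgroup. Any two fibrations are joined by a chain of fibrations and tori such that:
\begin{itemize}
\item every torus contains $Q^m$ and commutes with the centralizer $Z_G(Q)$;
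\item consecutive members are nested fibrations, or nested tori, or a torus and a fibration that it preserves.
\end{itemize}
Likewise, two Mori fiber spaces over a point are joined by such a chain, beginning and ending with tori that act regularly on them.
\end{prop}

\begin{proof}
Terminal Fano threefolds $Z$ form a bounded family \cite{KMMT}. So a fixed multiple of $-K_Z$ embeds $Z$ with bounded degree in a projective space of bounded dimension. Using the adjoint representation, view $\Aut(Z)$ as a group of matrices of bounded size, defined by equations of bounded degree.

If $G$ acts on $Z$, intersect $\Aut(Z)$ with the linear span of $Q$. This is a diagonalizable group, and by B\'ezout's theorem its number of components divides an absolute constant $m_0$. Its identity component $T(Z,Q)$ contains $Q^{m_0}$ and is normalized by $G$. It commutes with every automorphism of $Z$ that commutes with $Q$.

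By the relative Minimal Model Program, every fibration is nested with a Mori fibration. By (SP), it remains to consider one link. If the link takes place over a base of positive dimension, this base is a fibration nested with both Mori fibrations.

Otherwise, consider the varieties of invariant Picard rank two in the link. They are isomorphic in codimension one, and their nef cones fill a plane cone. The contractions at its two ends are $K$-negative, so $-K$ lies in its interior. Hence $-K$ is nef and big on one of these varieties, and the morphism to the anticanonical model $Z$ is small (cf.\ \cite[Section 3]{BLZ}). So $Z$ is a terminal Fano threefold. The group $\Aut^0(Z)$ fixes all divisor classes, so it acts on all varieties and bases of the link. Thus $T(Z,Q)$ preserves the fibrations that occur in the link.

To a Mori fiber space $Z'$ over a point we attach $T(Z',Q^{m_0})$. If $Z'$ is an end of the above link, then $T(Z,Q)\subset\Aut(Z')$ commutes with $Q^{m_0}$, and hence with $T(Z',Q^{m_0})$. We insert the product of these two tori between them, and take $m=m_0^2$.
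\end{proof}

\subsection{Transversal pairs}

For the rest of this section, let $\epsilon:G\to\{\pm1\}$ be a nontrivial character with kernel $H$. Assume that $G$ acts through $\epsilon$ on a \emph{large} normal cyclic subgroup. An \emph{$\epsilon$-torus} is a one-dimensional torus on which $G$ acts through $\epsilon$.

Suppose that an $\epsilon$-torus $T$ preserves a fibration over a curve $Y$ and acts nontrivially on $Y$. We call $(X/T,Y)$ a \emph{transversal pair}. Put $\bG=GT$. Let $E\subset\bG$ be the finite stabilizer of a general point of $Y$, let $\Sigma$ be the fiber over this point, and put $F=E\cap T$. Birationally,
$$
X=\bG\times^E\Sigma=(T\times\Sigma)/F,\qquad X/T=\Sigma/F.
$$
We extend $\epsilon$ to $\bG$. The pair is \emph{solid} if the $E$-surface $\Sigma$ is solid.

\begin{coro}
\label{coro:chain}
Any two fibrations are joined by a chain of fibrations in which consecutive members are nested or form a solid transversal pair.
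\end{coro}

\begin{proof}
Apply Proposition~\ref{prop:chain} to the large cyclic subgroup $Q$. Choose $\tau\in G\setminus H$, and replace each torus by its image under $t\mapsto t\cdot\tau t^{-1}\tau^{-1}$. This image contains $Q^{2m}\ne1$, and $G$ acts on it through $\epsilon$. Replace it in turn by the fibration $X/T$, for a one-dimensional subtorus $T$.

Consecutive members are now nested, or of the form $X/T$ and $B$, where $T$ preserves $B$. If $\dim B/T>0$, then $B/T$ is a fibration nested with both. Otherwise the pair is transversal. If it is not solid, a conic bundle structure on $\Sigma$ gives a $T$-invariant fibration over a surface, nested with $B$, and we are in the previous case.
\end{proof}

\begin{prop}
\label{prop:trans}
Let $(B,Y)$ be a solid transversal pair, with $B=X/T$. Assume that $C:=G\cap T$ is large, that $\Gamma:=G/C$ acts faithfully on $B$, and that:
\begin{itemize}
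\item[(B1)] $|\Gamma|$ does not divide $12$, and $H$ has no fixed point on some projective model of $B$;
\item[(B2)] every minimal del Pezzo model of $B$ is a quadric whose rulings are preserved exactly by $H$, or a quintic with $\Gamma\simeq\fF_5$;
\item[(B3)] if $\Gamma$ is a $2$-group and $B$ is not solid, then $|C|$ is even.
\end{itemize}
Then $Y$ is nested with no other fibration, and every $\epsilon$-torus acting nontrivially on $Y$ is conjugate to $T$ under $\cZ$.
\end{prop}

\begin{proof}
The group $E$ acts faithfully on $\Sigma$, and $E/F=\Gamma$. The kernel $G_Y$ of the action of $G$ on $Y$ commutes with $T$, is normal in $E$, and contains $[H,H]$. It also contains $e^2$ for every $e\in E$ with $\epsilon(e)=-1$, because $te\in G$ for some $t\in T$, and $(te)^2=e^2$.

Take for $\Sigma$ any minimal del Pezzo model. Let $\Sigma_L$ be the generic fiber of $\bG\times^E\Sigma$, over $L=k(Y)$. The lifts of elements of $G$ to $T\times\Sigma$ form a finite group $G'$, which acts diagonally. It acts on $T$ by maps $y\mapsto ty^{\pm1}$, with sign $\epsilon$, and on $\Sigma$ through a surjection onto $E$. So $\Sigma_L$ is minimal. An orbit of length $d$ on $\Sigma_L$ corresponds to a $G'$-irreducible curve in $T\times\Sigma$ of degree $d$ over $T$. Call the orbit \emph{constant} if this curve has finite image in $\Sigma$. We claim:
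\begin{itemize}
\item[(a)] a link centered at a nonconstant orbit has target isomorphic to $\Sigma_L$;
\item[(b)] $G_Y$ fixes no nonzero vector field on $\Sigma$.
\end{itemize}

\medskip\noindent\emph{Step 1: degree at most four.}
There are no vector fields. By Lemma~\ref{lemm:invol}, we need only exclude $d=1$. A nonconstant equivariant map $T\to\Sigma$ can be composed with $\Sigma\dra B$. The composition extends to $\bP^1\supset T$, and the image of $0$ is fixed by $H$. This contradicts (B1).

\medskip\noindent\emph{Step 2: degree at least five, with $F\ne1$.}
In degree five, $E\subset\fS_5$ has order divisible by $5$ and normalizes $F$. So $E\subset\fF_5$ and $|\Gamma|$ divides $4$, contrary to (B1).

In degrees six and nine, $E$ normalizes a two-dimensional torus and contains an element whose linear part has order three. (On $\bP^2$ there is no fixed point, so $F$ fixes exactly three points, which $E$ permutes transitively.) Divide by the group $F_0$ of translations in $F$. The quotient is again birational to a sextic del Pezzo surface with a regular action. If $F=F_0$, then $B$ has a minimal model of degree six or nine, contrary to (B2).

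Otherwise $F/F_0$, being normal, rotates the hexagon with order $2$, $3$ or $6$, and it commutes with the remaining translations. For orders $3$ and $6$, the number of these translations divides $3$, so $|\Gamma|$ divides $12$, contrary to (B1). For order $2$, the quotient is the Cayley cubic $\sum1/y_i=0$. Its automorphism group is $\fS_4$, and it is equivariantly birational to the plane $\sum y_i=0$, contrary to (B2).

So $\Sigma$ is a quadric. By Lemma~\ref{lemm:quad}(3) and (B2), it is toric with a rotation $g$, and $F=\langle z\rangle$. The quotient $\Sigma/F$ is birational to a toric quadric $S_1$, on which rotations remain rotations. By (B2), $\epsilon=-1$ on all rotations. So $G_Y$ contains $g^2$, and $(tg)^2g^{-2}$ for each translation $t$.

Hence $G_Y$ contains a nontrivial translation, unless $F$ is the whole group of translations. In that case $\Gamma\subset\fD_4$ preserves the pair of fixed points of $g$ on $S_1$. By (B3), $|C|$ is even, so $F\subset C$, and $G_Y$ contains $z$.

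\medskip\noindent\emph{Step 3: proof of (a) and (b) in degree at least five.}
If $F=1$, then $\Sigma$ is described by (B2) and Lemma~\ref{lemm:quad}(1). Together with Step 2, this leaves three cases.
\begin{itemize}
\item $\Sigma$ is a quintic and $E\simeq\fF_5$. There are no vector fields. The group $G_Y$ contains an element of order $5$, which fixes no curve. So nonconstant orbits have length at least $5$ and give no links.
\item $\Sigma$ is a polyhedral quadric and $E=\Gamma$. Both projections of $[H,H]$ are noncyclic, which gives (b). The closure of an orbit in $\bP^1\times\Sigma$ meets the fiber over $0$ in a $\Gamma^0$-invariant cycle of degree $d$. So $d$ is even and at least $4$.
\item $\Sigma$ is a toric quadric, and $G_Y$ contains the square of a rotation and a nontrivial translation. These elements and their conjugates generate a group with noncyclic projections, which gives (b). This group has even order at least $4$ and fixes no curve outside the quadrangle. So a nonconstant orbit has even length at least $4$, whether or not it lies on the quadrangle.
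\end{itemize}
In the last two cases, (a) follows from Lemma~\ref{lemm:invol}.

\medskip\noindent\emph{Step 4.}
A link centered at a constant orbit comes from a link of $\Sigma$. Its target is another minimal del Pezzo model, since $\Sigma$ is solid. By (a) and (SP), every Mori fiber space birational to $\Sigma_L$ is isomorphic to $\Sigma_L$ for a suitable choice of the model $\Sigma$. None of them is a conic bundle, which proves the first assertion.

Let $T'$ be another $\epsilon$-torus acting nontrivially on $Y$. By Step 2, $|F|\le2$ unless $\Sigma$ has degree at most four, so $|F|$ is bounded. Thus $C$ acts nontrivially on $Y$. It commutes with $T$ and $T'$, so these have the same image in $\Aut(Y)$.

Apply the Minimal Model Program to the fiber associated with $T'$. We obtain a Mori fiber space over $L$ along which $T'$ acts regularly. After conjugating $T'$ by an element of $\cZ$, we may assume that it is $\Sigma_L$. Choose vector fields generating $T$ and $T'$ that agree on $Y$. Their difference is a $G_Y$-invariant vector field on $\Sigma_L$. It vanishes by (b), so $T=T'$.
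\end{proof}

\begin{coro}
\label{coro:nested}
Let $\cN$ be a nonempty set of fibrations, stable under $\cZ$ and under passing to nested fibrations. Suppose that every solid transversal pair $(X/T,Y)$ satisfies:
\begin{itemize}
\item $Y\notin\cN$;
\item if $X/T\in\cN$, then the hypotheses of Proposition~\ref{prop:trans} hold.
\end{itemize}
Then $\cN$ contains every fibration over a surface.
\end{coro}

\begin{proof}
Follow a chain as in Corollary~\ref{coro:chain}, starting in $\cN$. It can leave $\cN$ only by a step from some $X/T$ to a curve $Y$. By Proposition~\ref{prop:trans}, the next step leads to a $\cZ$-translate of $X/T$.
\end{proof}

\section{Actions of types (I) and (II)}
\label{sect:nonklein}

Throughout this section $G$ is large. We view two birational actions as models of the same $X$.

\begin{prop}
\label{prop:I}
An action on $\bP^3$ that is birational to an action of type {\rm(I)} is isomorphic to it or to its dual.
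\end{prop}

\begin{proof}
By \cite{CDK} and \cite[Main Theorem and Section 2]{CSar}, $X$ has no fibrations, and the diagonal subgroup $A\subset G$ contains $(\bZ/n)^3$ with $n$ large. Apply Proposition~\ref{prop:chain} with $Q=A$. All tori in the chain have dimension three, so they coincide. The birational map is therefore monomial in suitable coordinates.

Its linear part is an $\fA_4$-equivariant isomorphism of root lattices $\mathsf A_3$. By absolute irreducibility it is an isometry, so it lies in $\fS_4\times\{\pm1\}$. Thus the map is an isomorphism, possibly composed with the Cremona involution.
\end{proof}

\begin{prop}
\label{prop:II}
An action on $\bP^3$ that is birational to an action of type {\rm(II)} is transitive, and is isomorphic to a twist of it along the given pair of lines.
\end{prop}

\begin{proof}
The second action is not primitive, and it is not of type (I), since $X$ has a fibration. So it has a conic bundle $X\dra S'$ as in Section~\ref{sect:pairs}. If it is intransitive, we take the one over $\bP^2$ or a nonminimal quadric.

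It suffices to show that this conic bundle is birational to $X\dra S$. Indeed, Lemma~\ref{lemm:quad}(2) then gives $S'\simeq S$, so the second action is transitive and Proposition~\ref{prop:twist}(3) applies. One of the groups $C$ and $\Gamma=G/C$ is large.

\medskip\noindent\textbf{$C$ is large.}
Let $\cN$ be the set of $\cZ$-translates of $X\dra S$. It is stable under nesting, because $S$ is solid. An $\epsilon$-torus $T$ with $X/T=S$ commutes with $C$, so $T=T_0$. Conditions (B1)--(B3) follow from Lemma~\ref{lemm:quad}. We conclude by Corollary~\ref{coro:nested}.

\medskip\noindent\textbf{$\Gamma$ is large.}
Then $S$ is toric with a rotation. The group $W$ of linear parts is $\mu_4$ or $\fD_4$, and the kernel $A$ of $G\to W$ is abelian. Let $r\in W$ have order four.

Apply Proposition~\ref{prop:chain} with $Q=A$, and replace each torus by its image under $1-r^2$. The new tori contain a common large subgroup $A_1\subset A$, and $r^2$ acts on them by inversion. So they have dimension two, and $W$ acts on them faithfully and irreducibly. In particular, nested tori coincide.

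Such a torus $T$ acts trivially on any curve fibration that it preserves, so this curve is $X/T$. The generic fiber of $X\dra X/T$ is birational to a $T$-torsor, and hence to a toric quadric as in Lemma~\ref{lemm:super}. So $X/T$ is nested with no other fibration. It also determines $T$, through the connected centralizer of $A_1$ on this quadric. We may thus delete such curves from the chain. It remains to compare two distinct conic bundles $B_1,B_2$ preserved by the same $T$.

Assume that $B_1$ has kernel $C$ and that, if $C\ne1$, rotations interchange the two sections fixed by $C$. This holds for $S$. The torus $T$ has an open orbit $B_i^\circ\subset B_i$. Let $E_i\subset\bG=GT$ be the stabilizer of a point of $B_i^\circ$, and $\Lambda_i\simeq\bP^1$ the fiber over this point. Each $E_i$ surjects onto $W$.

The map $\Lambda_1\dra B_2^\circ$ is nonconstant. So the kernel of the action of $E_1$ on $\Lambda_1$ fixes a curve in $B_2^\circ$. Its image in $W$ is then a normal subgroup not containing $r^2$, and is trivial. The kernel thus commutes with $T$ and fixes $T\Lambda_1$ pointwise, so it is trivial. Hence $E_1\subset\PGL_2$. As it surjects onto $W$, it is cyclic or dihedral, and the kernel of $E_1\to W$ is $\langle e^4\rangle$ for an element $e$ over $r$. The same holds for $E_2$.

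Choose $g\in G\cap Te$; then $g^4=e^4$. Both $C$ and $T\cap E_1$ lie in $\langle e^4\rangle$. So the two fixed points of $e$ on $\Lambda_1$ sweep out, under $T$, two sections that are fixed by $C$ and are each preserved by $g$. This forces $C=1$. Since $g^4$ acts trivially on $B_1$, we get $e^4=1$.

Therefore $\bG=T\rtimes E_1$ with $E_1\simeq W$. All elements of $\bG$ over $r$ have order four, so $E_2$ is also a complement to $T$. It follows that
$$
X=B_1\times\Lambda=B_2\times\Lambda,
$$
where $\Lambda=X/T$ is $\bP^1$ with the unique faithful action of $W$.

After conjugation by $T$, we may assume that $e\in E_2$. If $W=\mu_4$, then $B_2\simeq B_1$. If $W=\fD_4$, a reflection in $E_2$ differs from one in $E_1$ by $1$ or $z$. So $B_2$ is isomorphic to $B_1$ or to $B_1^*$, where the star means that all reflections are composed with $z$. Lemma~\ref{lemm:super} applies to both surfaces, so neither is nested with a curve.

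By induction along the chain, we are done unless $C=1$, $W=\fD_4$, and
$$
X\sim S\times\Lambda,\qquad S'\simeq S^*.
$$
We exclude this case. Let $g\in G$ be a rotation. An abelian subgroup of $H$ with a fixed point on one of the two lines has abelian preimage in $\GL(V)$, so it has a fixed point on the other line too. This fails for the group generated by $g^2$ and $(u,v)\mapsto(-u,v)$. So the latter translation is not in $G$, and the translations of $2$-power order lie in $\langle z\rangle$.

Take a Sylow $2$-subgroup containing $g$, and in it an element $s\in H$ whose linear part is a reflection. The squares of $s$ and $sg^2$ are translations that are trivial on one factor, so they are trivial. Thus $\fK=\langle s,g^2\rangle$ is a Klein group. It has no fixed point on $\Lambda$, so by (FP) it has none for either action on $\bP^3$.

But $s$ acts on one factor of the quadric by $v\mapsto\pm v$, with opposite signs for $S$ and $S^*$. For the sign $+$, the group $\fK$ has a fixed point on the corresponding line in $\bP^3$. This is a contradiction.
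\end{proof}

\section{Actions of Klein type}
\label{sect:klein}

Let $G$ permute the coordinates $y_0,\dots,y_3$, up to scalars, through $\fK_4=\{1,\sigma_1,\sigma_2,\sigma_3\}$, where $\sigma_i$ interchanges $y_0$ and $y_i$. Let $A$ be the diagonal subgroup. Let $\epsilon_i$ be the nontrivial character of $\fK_4$ with $\epsilon_i(\sigma_i)=1$, and $H_i\subset G$ its kernel. Put
$$
x_i:=y_0y_i/\sqrt{y_0y_1y_2y_3},\qquad i=1,2,3.
$$

\subsection{Charts}

A \emph{chart} is a quadratic extension $k(x_1,x_2,x_3)$ of $k(X)$ such that:
\begin{itemize}
\item its Galois involution $\iota$ multiplies each $x_i$ by a sign, and at least two of the signs are $-1$;
\item every $g\in G$ lifts to it, with $g(x_i)\in k^\times x_i^{\epsilon_i(g)}$.
\end{itemize}
We write $\hat G$ for the group of lifts. A chart is \emph{projective} if all three signs are $-1$, and \emph{split} otherwise. A projective chart comes from the action on $\bP^3$ with coordinates $(x_1x_2x_3:x_1:x_2:x_3)$.

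Let $T_i$ be the torus that scales $x_i$, and $C_i=G\cap T_i$. The \emph{weight} $w_i$ is the character by which $C_i$ scales $x_i$. If $\iota$ negates $x_1$ and $x_2$, then $X/T_3$ is the toric quadric $S_3$ with coordinates
$$
u=x_1x_2,\qquad v=x_2/x_1,
$$
and similarly for the other indices. In a projective chart, the $X/T_i$ are the conic bundles of the three pairs of opposite edges. The odd part of $A$ is the product of the odd parts of the $C_i$, and $A^4\subset C_1C_2C_3$.

We call the action \emph{decomposable} if, after renumbering, $A/C_3$ has odd order. Then $A=C_1\times C_2\times C_3$, with $|C_1|$ and $|C_2|$ odd.

\begin{lemm}
\label{lemm:dec}
Consider two decomposable actions with the same $\epsilon_i$ and $C_i$, the same weights up to inversion, and the same Amitsur group. Then one is isomorphic to a twist of the other.
\end{lemm}

\begin{proof}
A Sylow $2$-subgroup meets $A$ inside $C_3$, which scales $y_0$ and $y_3$ equally. So the restriction of $V$ to this subgroup is reducible, and $2\alpha=0$. Thus both actions, and their duals, come from representations of the same $\tilde G$.

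A permutation $\sigma_i$ of the coordinates inverts two weights, and duality inverts all three. So we may assume that the actions agree on $A$. They are then induced from characters $\chi$ and $\chi\psi$ of $\tilde A$, where $\psi$ is a $\fK_4$-invariant character of $A$. This $\psi$ is trivial on $C_1$, and it extends to $H_1$ because $H_1/A$ is cyclic. It defines the required twist, with $\ell=0$.
\end{proof}

From now on $G$ is large and nonexceptional, so all $C_i$ are nontrivial. We use the following \emph{moves} between charts, with any numbering of the variables.
\begin{itemize}
\item[(M1)] Multiply $x_3$ by a function $f(x_1,x_2)$ with $g(f)\in k^\times f^{\epsilon_3(g)}$ for all $g\in\hat G$.
\item[(M2)] If $\iota(x_3)=x_3$, multiply $u$ and $v$ by functions of $x_3$, in such a way that they are again the coordinates $u,v$ of a chart.
\item[(M3)] In a projective chart with $|A/C_3|=2$, pass to the tetrahedron defined by another orbit of length $2$ on $S_3$.
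\end{itemize}
The move (M3) changes neither the action on $\bP^3$ nor $T_3$, and it does not occur in the decomposable case.

\begin{lemm}
\label{lemm:moves}
The result of {\rm(M1)} is a chart. The moves {\rm(M1)} and {\rm(M2)} preserve the groups $C_i$ and the weights. Split charts arise only in the decomposable case.
\end{lemm}

\begin{proof}
Let $f$ be as in (M1), and $j\in\{1,2\}$. An element over $\sigma_j$ preserves the divisor $x_j=0$ and inverts $f$, up to a constant. So $f$ has order zero along this divisor. Hence $f$ is fixed by every element of $\hat G$ that acts on $(x_1,x_2)$ by scaling just one variable. The same argument applies to the multipliers in (M2), along $x_3=0$.

This shows that the $C_i$ and $w_i$ are preserved. It also shows that $\iota(f)=f$ unless $\iota$ negates both $x_1$ and $x_2$, so the condition on signs persists.

Finally, suppose that the chart is projective and that $|A/C_3|$ is even. Then $A/C_3$ contains a $\fK_4$-invariant involution, which is $(u,v)\mapsto(-u,-v)$. Its two lifts negate $x_1$ alone and $x_2$ alone. Both fix $f$, so $\iota(f)=f$ and the new chart is projective.
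\end{proof}

\subsection{Nested fibrations}

Call a chart \emph{reachable} if it is obtained from the initial one by moves and by elements of $\cZ$. Let $\cN$ be the smallest set of fibrations that contains the three initial conic bundles and is stable under $\cZ$ and nesting.

\begin{prop}
\label{prop:N}
\begin{enumerate}
\item Every conic bundle in $\cN$ is $X/T_i$ for a reachable chart.
\item Every minimal del Pezzo model of its base is isomorphic to the quadric $S_i$ of a reachable chart with the same $T_i$.
\item Let $Y\in\cN$ be a curve whose generic fiber has a minimal del Pezzo model. Then this model is a quadric, and some $C_i$ of odd order acts trivially on $Y$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a reachable chart. The fibrations nested with $X/T_i$ or $X/T_iT_j$ are the conic bundle structures on the base of the first, or on the generic fiber of the second. We follow the links of these surfaces.

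Each coordinate conic bundle below satisfies the hypothesis of Lemma~\ref{lemm:conic}, because the $C_i$ are nontrivial. Over $L=k(x_3)$, that lemma gives a substitution $x_2\mapsto x_2f(x_1,x_3)$, with $g(f)=c_gf^{\epsilon_2(g)}$ and $c_g\in L^\times$. We first observe that it can be normalized to a move (M1).

Multiply $f$ by an element of $L$, so that it has order zero along $x_3=p$ for all $p\ne\infty$. For $g$ over $\sigma_3$, the function $c_g$ has no finite zeros or poles, so it is constant. As $\epsilon_2(g)=-1$, the order of $f$ along $x_3=\infty$ is also zero. Hence all $c_g$ are constant.

Up to numbering, there are four surfaces to consider.

\medskip\noindent\emph{The generic fiber over $X/T_1T_2$, when $\iota(x_3)=-x_3$.}
We may replace it by $\bP^1\times\bP^1$ over $k(x_3)$, with coordinates $x_1,x_2$ and group $\hat G$. By Lemma~\ref{lemm:conic}(2), every Mori model of either projection is the same surface for a chart obtained by (M1). Its only other link interchanges the projections.

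\medskip\noindent\emph{The generic fiber over $X/T_1T_2$, when $\iota(x_3)=x_3$.}
This is $S_3$ over $k(x_3)$. The action is decomposable, so $C_1\times C_2$ is a group of translations of odd order at least $9$. The only orbits of length less than $8$ are the two pairs of opposite vertices. Their blowups are the conic bundles $x_1^2$ and $x_2^2$. Every Mori model of these is the same blowup for a chart obtained by (M1), and its only other link is the contraction to the quadric.

\medskip\noindent\emph{The base $X/T_3=S_3$.}
The group $A/C_3$ has even order or order at least $9$, and orbits on the quadrangle have even length. So there are no orbits of length $1$, $3$ or $5$. By Lemma~\ref{lemm:invol}, links with $d\ge4$ are birational automorphisms of $S_3$. These lift to $\cZ$: by Proposition~\ref{prop:twist}(2) in a projective chart, and trivially in a split chart, where $X=S_3\times\bP^1$. An orbit of length $2$ other than a pair of vertices forces $|A/C_3|=2$, and it becomes a pair of vertices after (M3). Pairs of vertices are treated as in the previous case.

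\medskip\noindent\emph{The base $B=X/T_1$, when $\iota(x_3)=x_3$.}
This is $\bP^1\times\bP^1$, with coordinates $s=x_2^2=uv$ and $x=x_3$. By Lemma~\ref{lemm:conic}(2), its Mori fiber spaces are the coordinate projections obtained by alternating substitutions
$$
x\mapsto xf(s),\qquad s\mapsto sf(x).
$$
Take a shortest sequence leading to a given projection, so that each $f$ is nonconstant. Its zeros avoid $0$ and $\infty$, and are invariant under $C_2$ or $C_3$. Thus $\deg f\ge2$. A substitution of the first kind is a move (M1).

Consider a substitution $s\mapsto sf(x)$. The stabilizer of any zero or pole $p$ of $f$ lies in $H_2$. Suppose that $\mathrm{ord}_pf$ is even whenever this stabilizer is not contained in $A$. Fix $g_2\in G$ over $\sigma_2$. Orbit by orbit, we can write
$$
\mathrm{div}(f)=D+g_2D,\qquad gD=\epsilon_2(g)D\quad\text{for }g\in H_3.
$$
Then $D$ has degree zero, so $D=\mathrm{div}(h)$. The substitution is induced by the move (M2) with multipliers $h$ and $g_2(h)$.

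Otherwise, $f$ has odd order at a point $p$ fixed by some $g$ over $\sigma_2$. There are at least four such points, since $C_3$ acts freely on them and $G$ interchanges zeros and poles. Put $t_0=x$ and $t_1=sf(x)$, and let $t_{j+1}=t_{j-1}f_j(t_j)$ be the subsequent coordinates. Let $R$ be the curve $t_0=p$ in the coordinates $(t_0,t_1)$. The degrees $d_j$ of $t_j|_R$ satisfy
$$
d_0=0,\qquad d_1=1,\qquad d_{j+1}\ge2d_j-d_{j-1}.
$$
So they increase, and $R$ is horizontal for every $t_j$ with $j\ge1$.

The generic fiber of $X$ over the $t_j$-line is a conic bundle with fiber coordinate $u$. We claim that each of its Mori models is singular over $R$. If not, there is a coordinate $u\varphi$, with $\varphi\in k(B)$, such that $u\varphi\cdot g(u\varphi)$ is a unit along $R$. But its order is $\mathrm{ord}_R(s)+2\,\mathrm{ord}_R(\varphi)$, which is odd. Thus there are at least four singular fibers. By Lemma~\ref{lemm:conic}(1), the $t_j$-line is nested only with $B$, and its generic fiber has no minimal del Pezzo model.

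\medskip
We have shown that $\cN$ consists of the fibrations $X/T_i$ and $X/T_iT_j$ of reachable charts, and of the curves just described. Minimal del Pezzo surfaces occurred only in the second and third cases, which gives (3) and (2).
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:main}}

One of the groups $C_i$ is large, and it is unchanged by all moves. Let $\epsilon=\epsilon_i$. We verify the hypotheses of Corollary~\ref{coro:nested} for a solid transversal pair $(X/T,Y)$.

The generic fiber over $Y$ has the minimal del Pezzo model $\Sigma_L$. If $Y\in\cN$, then by Proposition~\ref{prop:N}(3), $\Sigma$ is a quadric, and $E$ acts by $\pm1$ on a nontrivial normal cyclic subgroup of odd order that acts faithfully on $\Sigma$. This contradicts Lemma~\ref{lemm:quad}(3).

If $X/T\in\cN$, then $X/T=X/T_j$ for a reachable chart. The torus $T$ commutes with $C_j\ne1$, so $T=T_j$ and $j=i$. We have $|\Gamma|=4|A/C_i|$, and $|A/C_i|$ is even or at least $9$. The group $H_i$ acts on each factor of $X/T_i=\bP^1\times\bP^1$ without fixed points. This gives (B1). Condition (B2) is Proposition~\ref{prop:N}(2). If $\Gamma$ is a $2$-group, the chart is projective and the other two groups $C_j$ have even order. The product of their involutions lies in $C_i$, which gives (B3).

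So the conic bundle of the second action is $X/T_j$ for a reachable chart. It has no invariant section, so the second action is transitive. By Proposition~\ref{prop:N}(2), we may assume that its quadric is isomorphic to the quadric $S_j$ of this chart.

If the first action is not decomposable, all reachable charts are projective. By Proposition~\ref{prop:twist}(3), each move (M1) is a twist, and the second action is a twist of the action defined by the last chart.

Suppose that the first action is decomposable. By Lemma~\ref{lemm:moves}, the last chart has the same groups $C_1,C_2,C_3$ and the same weights as the first. If it is projective, we apply Lemma~\ref{lemm:dec}, using (Am), and then Proposition~\ref{prop:twist}(3).

If it is split, number the variables so that $j=3$; then $|C_1|$ and $|C_2|$ are odd. The vertices of $S_3$ show that the second action has Klein type, with the same $A$ and $\epsilon_1,\epsilon_2,\epsilon_3$. Its group $C_3$ and weight $w_3$ are read off from the conic bundle. Its groups $C_1,C_2$ are eigenspaces in the odd part of $A$, and their weights are read off from $S_3$. So Lemma~\ref{lemm:dec} applies again. With Propositions~\ref{prop:I} and~\ref{prop:II}, this proves Theorem~\ref{thm:main}. \qed

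\section{Linear actions}
\label{sect:linear}

If $G$ is exceptional and $|A|$ is odd, then after renumbering $C_1=1$ and
$$
G=(C_2\times C_3)\rtimes\fK_4\simeq\fD_a\times\fD_b,
$$
with $a,b\ge3$ odd. No bound on the order is needed for these groups.

\begin{prop}
\label{prop:dihedral}
Let $a,b\ge3$ be odd. Two transitive actions of $\fD_a\times\fD_b$ on $\bP^3$ are birational if and only if both are linear or both are nonlinear.
\end{prop}

\begin{proof}
The group $\rH^2(G,k^\times)=\bZ/2$ is inflated from $\fK_4$, so the condition is necessary by (Am). In a transitive action, the odd normal subgroup $A$ acts by one $\fK_4$-orbit of characters. This orbit has length four, because $\fK_4$ acts faithfully on $A$. So the action has Klein type. By Lemma~\ref{lemm:dec} and symmetry, it suffices to replace $w_3$ birationally by $w_3^q$, for any $q$ prime to $|C_3|$.

Let $G$ act on $\Lambda=\bP^1$ through $\fK_4$, by $g(y)=\pm y^{\epsilon_3(g)}$. Choose the signs so that this action has class $\alpha$. Then $X\dra S_1$ and $S_1\times\Lambda\to S_1$ are projectivizations of rank two bundles with twisted linearizations of the same class. Since $G$ acts faithfully on $S_1$, (H90), applied to the bundle of homomorphisms, gives $X\sim S_1\times\Lambda$.

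Now make a monomial change of the variables $(x_3,y)$ by a matrix in $\SL_2(\bZ)$. Take it congruent to $\mathrm{diag}(q,q^{-1})$ modulo $|C_3|$, and to the identity modulo a high power of $2$. With suitably scaled coordinates, it commutes with $C_2$ and with a Sylow $2$-subgroup of $\hat G$. It replaces $w_3$ by $w_3^q$ and leaves the action on $\Lambda$ unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Part (1) follows from Proposition~\ref{prop:dihedral}. In part (2), the center of $G$ is trivial by Schur's lemma. An exceptional group with $|A|$ even has a central involution, so $G$ is not exceptional. By Proposition~\ref{prop:I}, we may assume that there is an invariant pair of lines.

View $G$ as a subgroup of $\GL(V)$. An involution in $[H,H]\subset\SL(U_1)\times\SL(U_2)$ has the form $(\pm1,\pm1)$ and would be central in $G$. So $[H,H]$ has odd order, which excludes the polyhedral case. Thus $G$ permutes the coordinates through a $2$-group $W$. The diagonal subgroup $A$ has odd order, again because the center is trivial. It acts by four distinct characters, so every invariant pair of lines is a pair of coordinate lines.

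Passing from $V$ to $V_\psi$ changes the action of $A$ by the ratio of $\psi$ and its conjugate. This ratio is a character of $A/C$ on which $W$ acts through $\epsilon$. It is trivial, since $C$ is the $\epsilon$-eigenspace of $A$. By Theorem~\ref{thm:main}, after dualizing if necessary, the two actions permute the coordinates in the same way and agree on $A$.

They are therefore induced from characters $\chi$ and $\chi\eta$ of a vertex stabilizer $A\rtimes W_1$, with $\eta|_A$ invariant under $W$. Hence $\eta|_A=1$. The group $W_1$ is trivial or is generated by a reflection in $\fD_4$, so $\eta$ extends to $G$. The second representation is then $V\otimes\eta$, and the actions are isomorphic.
\end{proof}

\begin{exam}
Let $p\equiv1\pmod4$ be a large prime, and $G=\mu_p\rtimes\mu_4$ the Frobenius group. Its $(p-1)/4$ irreducible representations of dimension four are self-dual and are unchanged by tensoring with characters. The corresponding actions on $\bP^3$ are stably birational, by the No-name Lemma. By Theorem~\ref{thm:linear}, they are pairwise non-birational.
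\end{exam}

\begin{exam}
Twists cannot be omitted from Theorem~\ref{thm:main}. Let $G$ be generated by the image of $\SL_2(\mathbb F_3)\wr\mu_2$ in $\PGL_4$ and a large finite subgroup of $T_0$. Then $H/C=\fA_4\times\fA_4$. Let $\psi$ be a cubic character of the first factor. An element of order three in the first copy of $\SL_2(\mathbb F_3)$ has three distinct eigenvalues on $V$, but only two on $V_\psi$. So these birational actions are neither isomorphic nor dual.
\end{exam}

\end{document}
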